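\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\title{Bounded entropy solutions for a triangular system with $BV^{1/3}$ data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent ABSTRACT. -- Bourdarias, Choudhury, Guelmame and Junca proved that a scalar conservation law coupled with a uniformly transverse transport equation has global bounded entropy solutions for data in $BV^{1/3}\times L^\infty$. We give a short proof of their theorem, without Riemann problems or wave front tracking. It uses one mollification, one application of the chain rule and one telescoping integral. The flux and the velocity only need to have Lipschitz derivatives.

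\tableofcontents

\section{Introduction}\label{sec:in}

This paper deals with the Cauchy problem, for $t>0$ and $x\in\R$,
\begin{align}
&\partial_t u+\partial_x f(u)=0, \label{eq:scl}\\
&\partial_t v+\partial_x\big(a(u)v\big)=0, \label{eq:lin}\\
&u(x,0)=u_0(x),\qquad v(x,0)=v_0(x). \label{eq:data}
\end{align}
Systems with this structure appear in chromatography \cite{BGJP}. The shocks of $u$ make the velocity $a(u)$ discontinuous, and $v$ may then concentrate into a measure, even under strict hyperbolicity \cite{HL}. The main theorem of Bourdarias, Choudhury, Guelmame and Junca \cite[Theorem 2.1]{BCGJ} provides a bounded solution when the ranges of $f'$ and $a$ are separated and $u_0\in BV^{1/3}$. The data may be large and $f$ need not be convex. A separate example in \cite{BCGJ}, which we do not revisit, shows that the exponent $1/3$ cannot be lowered.

The only proof of this theorem known to us is the original one, by wave front tracking for the $2\times2$ system. It solves the Riemann problem, obtains a cubic estimate on the Rankine--Hugoniot curve, extends it to composite waves and examines the interactions of fronts. A Riemann invariant is then bounded along generalized characteristics of speed $a(u)$, as was done for related systems in \cite{BGJP,HJ}.

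Here the two equations are solved one after the other. From the exact entropy solution $u$ we form two averages, $U=u*\omega_\eps$ and $W=f^{-1}(f(u)*\omega_\eps)$, in a frame where $a<0<f'$. We replace $a(u)$ in \eqref{eq:lin} by
\[
b=\frac{q(W)}{\eta(U)},
\]
where $(\eta,q)$ is an entropy pair of \eqref{eq:scl} with $q=a\eta$. This velocity has a classical flow, and a direct computation bounds its Jacobian from above and below, uniformly in $\eps$ and $t$. None of the analysis of waves listed above is needed.

Several ingredients come from earlier work. The quotient $v/\eta(u)$ is the Riemann invariant of \cite{BCGJ}; see also \cite{ADGR} for the use of $\eta(u)$ as a density when $u$ produces no entropy. The idea of following this invariant along transverse characteristics is taken from \cite{BGJP,HJ,BCGJ}. The cubic bound for the entropy production of a mollified solution is the commutator argument of Constantin, E and Titi \cite{CET} for Onsager's conjecture, extended to general conservation laws in \cite{GMS}. Our contribution is the choice of $b$, which stays transverse for large data, and the integration of the commutator bound along each of its trajectories.

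The rest of this section fixes the assumptions and the definitions. The results are stated in Section \ref{sec:main}. The velocity $b$ is studied in Section \ref{sec:cubic}, and existence is proved in Section \ref{sec:exist}. Appendix \ref{app} contains, for completeness, a direct proof of the known $BV^s$ bound for the scalar equation.

\subsection{The hyperbolicity assumption}

Let $M=\|u_0\|_\infty$; the case $M=0$ is trivial and is left aside. As in \cite{BCGJ}, we assume uniform strict hyperbolicity (USH):
\begin{equation}\label{USH}
\min_{|u|\le M}f'(u)>\max_{|u|\le M}a(u).
\end{equation}
Let $c$ be the midpoint of these two numbers. The change of variable $x\mapsto x-ct$ turns $f(u)$ into $f(u)-cu$ and $a$ into $a-c$. It preserves entropy solutions and all the norms used below. In the proofs we may therefore suppose that
\begin{equation}\label{sign}
a<0<f'\qquad\text{on }[-M,M].
\end{equation}
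The letter $C$ denotes positive constants depending only on $f$, $a$ and $M$.

\subsection{Weak and entropy solutions}

\begin{definition}[entropy solution]
A pair of bounded functions $(u,v)$ is a weak solution of \eqref{eq:scl}--\eqref{eq:data} if, for all $\psi\in C^1_c(\R\times[0,+\infty))$,
\begin{align}
\int_0^{+\infty}\!\!\int_\R\big(u\,\partial_t\psi+f(u)\,\partial_x\psi\big)\,dx\,dt+\int_\R u_0\,\psi(\cdot,0)\,dx&=0,\label{weak-u}\\
\int_0^{+\infty}\!\!\int_\R v\,\big(\partial_t\psi+a(u)\,\partial_x\psi\big)\,dx\,dt+\int_\R v_0\,\psi(\cdot,0)\,dx&=0.\label{weak-v}
\end{align}
It is an entropy solution if moreover, for $\psi\ge0$, $E$ convex and $Q'=E'f'$,
\[
\int_0^{+\infty}\!\!\int_\R\big(E(u)\,\partial_t\psi+Q(u)\,\partial_x\psi\big)\,dx\,dt+\int_\R E(u_0)\,\psi(\cdot,0)\,dx\ge0.
\]
\end{definition}

We use the basic facts of Kruzhkov's theory \cite{K}, \cite[Chapter 6]{D}. For data with values in $[-M,M]$, equation \eqref{eq:scl} has a unique entropy solution. It takes its values in $[-M,M]$ and belongs to $C([0,+\infty),L^1_{loc}(\R))$, and the solution operators form a semigroup. If $0\le f'\le L$, the data on $(y,x)$ determine $u(\cdot,t)$ on $(y+Lt,x)$; this is the cone of dependence, written in the frame of speed $L/2$. Hence, under \eqref{sign}, two entropy solutions which agree on $(-\infty,x)$ at some time agree there at all later times.

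\subsection{$BV^s$ functions}

\begin{definition}
For $0<s\le1$ and an interval $I$, set
\[
TV^s(w;I)=\sup\Big\{\sum_{i=1}^k|w(x_i)-w(x_{i-1})|^{1/s}\ :\ k\ge1,\ x_0<\dots<x_k\text{ in }I\Big\}.
\]
We write $TV^sw=TV^s(w;\R)$, and $w\in BV^s$ when this number is finite.
\end{definition}

Such functions have one-sided limits and at most countably many discontinuities. We always take the right-continuous representative, which does not increase $TV^s$. For $s\ge1/3$ we have $TV^{1/3}u_0\le(2M)^{3-1/s}\,TV^su_0$.

For a $C^1$ flux and $u_0\in BV^s$, the entropy solution of \eqref{eq:scl} satisfies
\begin{equation}\label{TVD}
TV^su(\cdot,t)\le TV^su_0\qquad\text{for all }t\ge0.
\end{equation}
This scalar result is due to Bourdarias, Gisclon and Junca \cite{BGJ}, and it is also quoted in \cite{BCGJ}. It is proved again in Appendix \ref{app}.

\section{Main results}\label{sec:main}

The following statement contains \cite[Theorem 2.1]{BCGJ}, where $f\in C^4$ and $a\in C^3$.

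\begin{theorem}[Existence in $L^\infty$]\label{main}
Let $1/3\le s\le1$, $(u_0,v_0)\in BV^s\times L^\infty$ and $M=\|u_0\|_\infty$. Assume that
\begin{enumerate}
\item $f$ and $a$ have Lipschitz derivatives on $[-M,M]$,
\item the condition (USH) \eqref{USH} holds.
\end{enumerate}
Then \eqref{eq:scl}--\eqref{eq:data} has an entropy solution with
\[
u\in L^\infty\big([0,+\infty),BV^s(\R)\big),\qquad v\in L^\infty\big(\R\times(0,+\infty)\big).
\]
More precisely, with $\Lambda=C\exp(C\,TV^{1/3}u_0)$,
\begin{equation}\label{bounds}
\|v\|_\infty\le\Lambda\|v_0\|_\infty,\qquad\text{and}\qquad \inf v\ge\Lambda^{-1}\inf v_0\quad\text{if }v_0\ge0.
\end{equation}
In particular, $\inf v_0>0$ implies $\inf v>0$.
\end{theorem}

Uniqueness is listed as an open problem in \cite{BCGJ}. We point out that it follows from the positivity statement and a known result, which plays no role in the proof of Theorem \ref{main}.

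\begin{corollary}[Uniqueness]
Under the same assumptions, there is only one bounded entropy solution.
\end{corollary}

\begin{proof}
The component $u$ is unique by Kruzhkov's theorem. Let $\beta\in L^\infty(\R\times(0,T))$, and suppose that $\partial_tv+\partial_x(\beta v)=0$ has one solution lying between two positive constants. Then bounded weak solutions of this equation are determined by their initial data \cite{BJ}, \cite[Theorem 1.2]{G}. For $\beta=a(u)$, Theorem \ref{main} with $v_0\equiv1$ supplies such a solution.
\end{proof}

\section{The regularized velocity}\label{sec:cubic}

From now on \eqref{sign} holds and $u$ is the entropy solution of \eqref{eq:scl}.

\subsection{An entropy and two averages}

On $[-M,M]$, define
\[
\eta(z)=\exp\int_0^z\frac{a'(\xi)}{f'(\xi)-a(\xi)}\,d\xi,\qquad q=a\,\eta.
\]
Then $q<0<\eta$, the function $\eta'$ is Lipschitz, and $(f'-a)\eta'=a'\eta$, that is,
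\begin{equation}\label{pair}
q'=\eta'f'.
\end{equation}

Fix a smooth function $\omega\ge0$ with integral $1$ and support in $(-1,1)$, and let $\omega_\eps(x)=\eps^{-1}\omega(x/\eps)$. Since $f'>0$, the formulas
\[
U=u*\omega_\eps,\qquad f(W)=f(u)*\omega_\eps
\]
define two functions $U,W$ with values in $[-M,M]$. The convolution is in $x$ only, and the dependence on $\eps$ is not written. As $u$ is continuous in time with values in $L^1_{loc}$, the functions $U$, $W$, $\partial_xU$, $\partial_xW$ are continuous and bounded on $\R\times[0,+\infty)$. Convolving \eqref{eq:scl} with $\omega_\eps$ gives
\begin{equation}\label{UW}
\partial_tU+\partial_xf(W)=0,
\end{equation}
so $U$ is $C^1$. We set
\[
\rho=\eta(U),\qquad b=\frac{q(W)}{\eta(U)}.
\]
With $\kappa=\min|q|/\max\eta>0$, we have for every $\eps$
\begin{equation}\label{transverse}
C^{-1}\le\rho\le C,\qquad -C\le b\le-\kappa.
\end{equation}

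\subsection{The cubic estimate}

Let $d_\eps(x,t)$ be the oscillation of $u(\cdot,t)$ on $(x-\eps,x+\eps)$. It is the supremum of the differences between averages of $u(\cdot,t)$ over subintervals, so it is lower semicontinuous in $(x,t)$. The density $\rho$ solves the continuity equation with velocity $b$ up to an error which is cubic in $d_\eps$.

\begin{lemma}[Cubic estimate]\label{lem:cubic}
On $\R\times[0,+\infty)$,
\[
\big|\partial_t\rho+\partial_x(b\rho)\big|\le C\,\frac{d_\eps^3}{\eps}.
\]
\end{lemma}

\begin{proof}
By \eqref{pair} and \eqref{UW},
\begin{equation}\label{identity}
\partial_t\rho+\partial_x(b\rho)=\partial_t\eta(U)+\partial_xq(W)=\big(\eta'(W)-\eta'(U)\big)\,\partial_xf(W).
\end{equation}
Fix $(x,t)$. In the next two integrals, $u$ stands for $u(y,t)$ and $U$ for $U(x,t)$, so that $|u-U|\le d_\eps(x,t)$ on the support of the kernel. The definition of $U$ and the equality $\int\omega_\eps'=0$ give respectively
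\begin{align*}
|f(W)-f(U)|&=\Big|\int\big[f(u)-f(U)-f'(U)(u-U)\big]\,\omega_\eps(x-y)\,dy\Big|\le C\,d_\eps^2,\\
|\partial_xf(W)|&=\Big|\int\big[f(u)-f(U)\big]\,\omega_\eps'(x-y)\,dy\Big|\le C\,\frac{d_\eps}{\eps}.
\end{align*}
Since $\eta'\circ f^{-1}$ is Lipschitz, the first line yields $|\eta'(W)-\eta'(U)|\le Cd_\eps^2$. Inserting both bounds in \eqref{identity} proves the lemma.
\end{proof}

\section{Existence in $BV^s$}\label{sec:exist}

We now prove Theorem \ref{main}. The assertion on $u$ is \eqref{TVD}, so it remains to construct $v$. Put $V=TV^{1/3}u_0<+\infty$.

\subsection{Oscillations of $u$ along transverse curves}

The variation of $u$ travels to the right, so a curve going to the left meets each part of it at most once. The next lemma makes this precise.

\begin{lemma}[Transversality]\label{lem:curve}
If $\gamma\in C^1([0,+\infty))$ and $\gamma'\le-\kappa$, then
\[
\int_0^{+\infty}d_\eps(\gamma(t),t)^3\,dt\le\frac{2\eps}{\kappa}\,V.
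\]
\end{lemma}

\begin{proof}
Let $\theta(x,t)=TV^{1/3}\big(u(\cdot,t);(-\infty,x)\big)$. This function is nondecreasing in $x$, and $0\le\theta\le V$ by \eqref{TVD}.

It is also nonincreasing in $t$. Indeed, fix $(x,\tau)$ and replace $u(\cdot,\tau)$ on $[x,+\infty)$ by the constant $u(x-,\tau)$. The new function has variation $TV^{1/3}$ equal to $\theta(x,\tau)$. The entropy solution issued from it at time $\tau$ agrees with $u$ on $(-\infty,x)$ for $t\ge\tau$, because $f'>0$. Applying \eqref{TVD} to this solution gives $\theta(x,t)\le\theta(x,\tau)$.

Appending two points of $(x-\eps,x+\eps)$ to a subdivision of $(-\infty,x-\eps)$ shows that
\[
d_\eps(x,t)^3\le\theta(x+\eps,t)-\theta(x-\eps,t).
\]
Set $h=2\eps/\kappa$ and $g(t)=\theta(\gamma(t)+\eps,t)$, which is nonincreasing. Since $\gamma(t+h)+\eps\le\gamma(t)-\eps$, the monotonicity of $\theta$ in each variable gives $g(t+h)\le\theta(\gamma(t)-\eps,t)$. Thus, for every $T>0$,
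\[
\int_0^Td_\eps(\gamma(t),t)^3\,dt\le\int_0^T\big(g(t)-g(t+h)\big)\,dt=\int_0^hg-\int_T^{T+h}g\le hV.\qedhere
\]
\end{proof}

\subsection{Uniform estimates}

For fixed $\eps$, both $b$ and $\partial_xb$ are continuous and bounded. Hence the flow
\[
\partial_tX(y,t)=b(X(y,t),t),\qquad X(y,0)=y,
\]
is global, and each $X(\cdot,t)$ is a $C^1$ diffeomorphism of $\R$. Its Jacobian $J=\partial_yX>0$ satisfies $\partial_tJ=(\partial_xb)(X,t)\,J$ and $J(y,0)=1$. Therefore
\[
\frac{d}{dt}\ln\big(\rho(X,t)\,J\big)=\frac{\partial_t\rho+\partial_x(b\rho)}{\rho}\,(X,t).
\]
By \eqref{transverse}, Lemma \ref{lem:curve} applies to $\gamma=X(y,\cdot)$. Together with Lemma \ref{lem:cubic}, it gives
\[
\Big|\ln\frac{\rho(X(y,t),t)\,J(y,t)}{\rho(y,0)}\Big|\le\frac C\eps\int_0^td_\eps(X(y,\tau),\tau)^3\,d\tau\le CV.
\]
Since $C^{-1}\le\rho\le C$, we conclude that, for all $y$, $t$ and $\eps$,
\begin{equation}\label{jacobian}
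\Lambda^{-1}\le J(y,t)\le\Lambda,\qquad\Lambda=Ce^{CV}.
\end{equation}

\subsection{Passage to the limit}

Define $v_\eps$ by
\[
v_\eps(X(y,t),t)=\frac{v_0(y)}{J(y,t)}.
\]
By \eqref{jacobian}, $v_\eps$ satisfies both inequalities in \eqref{bounds}. Along a sequence $\eps\to0$, it converges weakly-$*$ in $L^\infty$ to a function $v$ which satisfies them too.

For $\psi\in C^1_c(\R\times[0,+\infty))$, the change of variable $x=X(y,t)$ gives
\begin{align*}
\int_0^{+\infty}\!\!\int_\R v_\eps\,(\partial_t\psi+b\,\partial_x\psi)\,dx\,dt
&=\int_\R v_0(y)\int_0^{+\infty}\frac{d}{dt}\,\psi(X(y,t),t)\,dt\,dy\\
&=-\int_\R v_0(y)\,\psi(y,0)\,dy.
\end{align*}
As $\eps\to0$, both $U$ and $W$ tend to $u$ wherever $u(\cdot,t)$ is continuous, hence almost everywhere. So $b\to q(u)/\eta(u)=a(u)$ almost everywhere and boundedly, and $b\,\partial_x\psi\to a(u)\,\partial_x\psi$ in $L^1$. The identity above thus passes to the limit and gives \eqref{weak-v}. This completes the proof of Theorem \ref{main}.\qed

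\appendix

\section{On the decay of the fractional variation}\label{app}

We prove \eqref{TVD} for $f'>0$, the only case used above. We use Godunov's scheme, for which this decay is also known (see \cite[Section 5.2]{BCGJ}). Fix $\lambda>0$ with $\lambda\max f'\le1$. With space step $\Delta$ and time step $\lambda\Delta$, the scheme reads
\[
u_j^0=\int_0^1u_0\big((j+y)\Delta\big)\,dy,\qquad u_j^{n+1}=u_j^n-\lambda\big(f(u_j^n)-f(u_{j-1}^n)\big).
\]
It is monotone, conservative and consistent. By the theorem of Crandall and Majda \cite{CM}, the associated step functions converge to the entropy solution in $L^1_{loc}(\R)$ at each time, as $\Delta\to0$. Their result, for data in $L^1\cap L^\infty$, applies to bounded data because both the scheme and the equation have a finite speed of propagation.

The function $\Phi(z_0,\dots,z_k)=\sum_{i=1}^k|z_i-z_{i-1}|^{1/s}$ is convex. We claim that
\[
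\Phi(u^n_{j_0},\dots,u^n_{j_k})\le TV^su_0\qquad\text{for all $k$ and all }j_0\le\dots\le j_k.
\]
For $n=0$ this is Jensen's inequality. To go from $n$ to $n+1$, delete repeated indices, so that $j_0<\dots<j_k$. Each $u_j^{n+1}$ lies between $u^n_{j-1}$ and $u^n_j$, and a convex function on a box attains its maximum at a vertex. Hence
\[
\Phi(u^{n+1}_{j_0},\dots,u^{n+1}_{j_k})\le\Phi(u^n_{l_0},\dots,u^n_{l_k})\qquad\text{for some }l_i\in\{j_i-1,j_i\}.
\]
Since $l_0\le\dots\le l_k$, the claim follows by induction.

Now fix $t$. A subsequence of the step functions converges to $u(\cdot,t)$ outside a null set $N$. Thus $\Phi(u(x_0,t),\dots,u(x_k,t))\le TV^su_0$ for all $x_0<\dots<x_k$ outside $N$. This bound forces right limits along $\R\setminus N$ to exist everywhere, and to coincide with $u(\cdot,t)$ at all but countably many points of $\R\setminus N$. They define a right-continuous representative with the same bound, which is \eqref{TVD}.\qed

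\end{document}
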